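\documentclass[a4paper,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\norm}[1]{\| #1\|}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\OK}{\mathcal{O}_K}
\newcommand{\area}{\mathrm{area}}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\title{An elementary proof of the gap asymptotics in an Ammann--Beenker-like quasicrystal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent Hammarhjelm proved that the limiting gap distribution of the directions in a certain Ammann--Beenker-like quasicrystal $\mc{P}$ satisfies $F(s)=C_{\mc{P}}s^{-2}+O(s^{-17/8})$, with $C_{\mc{P}}$ explicit. We give a short proof, in which large gaps are matched with short primitive vectors by Minkowski's theorem and then counted. It needs no homogeneous spaces, and it improves the error term to $O(s^{-3}\log s)$.
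\end{abstract}

\section{Introduction}

Let $\mc{P}\subset\R^2$ be locally finite. A point $x\in\mc{P}$ is \textit{visible} if $tx\notin\mc{P}$ for all $0<t<1$, and we write $\widehat{\mc{P}}$ for the set of such points. Let $B_T$ be the open disc of radius $T$ about the origin, and put $\widehat{N}(T):=\#(\widehat{\mc{P}}\cap B_T)$. The directions of the non-zero points of $\mc{P}\cap B_T$ cut the unit circle into $\widehat{N}(T)$ open arcs, the \textit{gaps}. Their mean length is $2\pi/\widehat{N}(T)$, so it is natural to consider
\[F_T(s):=\frac{\#\{\text{gaps of length at least }2\pi s/\widehat{N}(T)\}}{\widehat{N}(T)}.\]
When it exists, $F(s):=\lim_{T\to\infty}F_T(s)$ is the \textit{limiting gap distribution} of $\mc{P}$.

In \cite{BCZ}, Boca, Cobeli and Zaharescu computed $F$ for the lattice $\Z^2$. In \cite{BGHJ}, Baake, G\"otze, Huck and Jakobi studied the gaps numerically for several quasicrystals. Marklof and Str\"ombergsson then proved in \cite[Corollary 3]{MS} that for every regular planar cut-and-project set, and in particular for the set considered below, the limit $F(s)$ exists for all $s\geq0$ and is continuous in $s$.

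In \cite{H21}, Hammarhjelm found the tail of $F$ for one such set, with error term $O(s^{-17/8})$. His proof starts from a formula for $F$ as the derivative of a volume in $\mathrm{SL}_2(\Z[\sqrt2])\backslash\mathrm{SL}_2(\R)^2$, and uses a Siegel domain, conditional measures and a long chain of approximations. In \cite{HSY}, Hammarhjelm, Str\"ombergsson and Yu treated all real quadratic fields and a large class of windows containing the origin. They also work in a homogeneous space. They estimate $\int_s^\infty F(t)\,dt$ and recover $F$ by monotonicity, which for convex windows gives the error term $O(s^{-5/2}\sqrt{\log s})$. The present article gives a direct proof of the theorem of \cite{H21}, in the following sharper form (see Theorem \ref{thm-main}).

\begin{thm*}
Let $K=\mathbb{Q}(\sqrt2)$, with non-trivial automorphism $\sigma$ and Dedekind zeta function $\zeta_K$. Let $\mc{W}\subset\R^2$ be the open regular octagon with centre $0$ and side length $\sqrt2$ that has four sides parallel to the coordinate axes. Then the limiting gap distribution of the cut-and-project set $\mc{P}=\{x\in\Z[\sqrt2]^2\mid\sigma(x)\in\mc{W}\}$ satisfies
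\[F(s)=C_{\mc{P}}s^{-2}+O(s^{-3}\log s)\]
as $s\to\infty$, where
\[C_{\mc{P}}:=\frac{\sqrt2-1}{\sqrt2\,\zeta_K(2)^2}.\]
\end{thm*}

We count the gaps at a finite radius $T$. We single out a smaller cut-and-project set $\mc{Q}\subset\mc{P}$ such that, for each $v\in\widehat{\mc{Q}}$, the line $\R v$ has an empty strip of width $1/\norm{v}$ on either side. A short $v$ therefore produces two long gaps. Minkowski's theorem shows that nearly all long gaps arise in this way, and the short vectors are counted by M\"obius inversion. Besides Minkowski's theorem we use only the basic arithmetic of $\Z[\sqrt2]$. The result of \cite{MS} serves only to define $F$: our estimates hold for the lower and upper limits of $F_T(s)$.

The argument is modelled on the classical use of Dirichlet approximation and mediants for Farey fractions. The underlying picture, that a lattice avoiding a large convex set lies on well separated planes, is present in \cite{H21}, which follows \cite{MS11}. The window of $\mc{Q}$ is a rotated and scaled polar body of $\mc{W}$, and the polar body already appears in the formulas for the leading constant in \cite{HSY}. Our preliminary results (Lemmas \ref{lem-ring} and \ref{lem-visible} and Proposition \ref{prop-count}) are essentially known, but we prove them in full.

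The article is arranged as follows. Section \ref{sec-background} collects the facts we need about $\Z[\sqrt2]$ and introduces $\mc{Q}$. In Section \ref{sec-count} we count primitive vectors. In Section \ref{sec-gaps} we compare long gaps with short vectors and deduce the theorem.

\section{Background and set-up}
\label{sec-background}

We write $\norm{\cdot}$ for the Euclidean norm, $|J|$ for the length of an interval $J$, and $I(\cdot)$ for the indicator function. The notation $f\ll g$ means that $|f|\leq Cg$ for a constant $C$, which is absolute unless otherwise stated.

\subsection{The ring $\Z[\sqrt2]$}

The ring $\OK=\Z[\sqrt2]$ is a principal ideal domain. Its units are $\pm\lambda^n$, $n\in\Z$, where $\lambda:=1+\sqrt2$. Note that $\sigma(\lambda)=-\lambda^{-1}$ and $1-\lambda^{-2}=2/\lambda$. The points $(\alpha,\sigma(\alpha))$, $\alpha\in\OK$, form a lattice with basis $(1,1)$, $(\sqrt2,-\sqrt2)$ and covolume $2\sqrt2$. Hence, with $\sigma$ applied coordinatewise,
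\[\mc{L}:=\{(x,\sigma(x))\mid x\in\OK^2\}\subset\R^4\]
is a lattice of covolume $8$.

A vector $v\in\OK^2$ is \textit{primitive} if its coordinates generate the unit ideal. In that case $\det(v,x_0)=1$ for some $x_0\in\OK^2$, and consequently $\R v\cap\OK^2=\OK v$. Every open ray from the origin that meets $\OK^2$ contains a primitive vector $v$, and the primitive vectors on this ray are the $\lambda^nv$, $n\in\Z$.

Part (b) of the next lemma is an explicit version of a lemma in \cite[Section 3.3]{H21}.

\begin{lem}
\label{lem-ring}
\emph{(a)} If $\alpha\in\OK\setminus\{0\}$ and $|\sigma(\alpha)|<\lambda$, then $|\alpha|\geq1$.

\emph{(b)} If $J_1,J_2$ are bounded intervals with $|J_1||J_2|>\lambda^3$, then there is $\beta\in\OK$ with $\beta\in J_1$ and $\sigma(\beta)\in J_2$.
\end{lem}

\begin{proof}
(a) Suppose that $\alpha=a+b\sqrt2$ has $|\alpha|<1$ and $|\sigma(\alpha)|<\lambda$. Then
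\[|a|+|b|\sqrt2=\max(|\alpha|,|\sigma(\alpha)|)<1+\sqrt2,\]
so $ab=0$, and now $|\alpha|<1$ forces $\alpha=0$.

(b) Choose $n\in\Z$ with $\lambda<\lambda^n|J_1|\leq\lambda^2$. Both sides of the rectangle $\lambda^nJ_1\times\sigma(\lambda^n)J_2$ are longer than $\lambda$, so it contains a translate of the closed parallelogram spanned by $(1,1)$ and $(\sqrt2,-\sqrt2)$. It therefore contains a point $(\alpha,\sigma(\alpha))$ with $\alpha\in\OK$. Take $\beta=\lambda^{-n}\alpha$.
\end{proof}

\subsection{The point sets $\mc{P}$ and $\mc{Q}$}

For $U\subset\R^2$ put $\mc{P}(U):=\{x\in\OK^2\mid\sigma(x)\in U\}$, so that $\mc{P}=\mc{P}(\mc{W})$. The following description of the visible points is well known for the Ammann--Beenker point set; see \cite[Ch.\ 10.4]{BG} and \cite{H19}.

\begin{lem}
\label{lem-visible}
Let $U$ be a bounded convex neighbourhood of $0$ with $U=-U$. The visible points of $\mc{P}(U)$ are exactly the primitive vectors $v$ with $\sigma(v)\in U\setminus\lambda^{-1}U$.
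\end{lem}

\begin{proof}
Consider an open ray from the origin that meets $\OK^2$. The symmetric sets $\lambda^nU\setminus\lambda^{n-1}U$ partition $\R^2\setminus\{0\}$, so exactly one primitive vector $v$ on the ray has $\sigma(v)\in U\setminus\lambda^{-1}U$. Any point of $\mc{P}(U)$ on the ray has the form $\alpha v$ with $0<\alpha\in\OK$ and $\sigma(\alpha)\sigma(v)\in U$. Since $\lambda\sigma(v)\notin U$, we have $|\sigma(\alpha)|<\lambda$, and Lemma \ref{lem-ring}(a) gives $\alpha\geq1$. Thus $v$ is the first point of $\mc{P}(U)$ on the ray.
\end{proof}

Define a norm $\rho$ on $\R^2$, a second window $\mc{V}$ and a second point set $\mc{Q}$ by
\[\rho(w):=\max_{z\in\overline{\mc{W}}}|\det(w,z)|,\qquad\mc{V}:=\{w\mid\rho(w)\leq\lambda\},\qquad\mc{Q}:=\mc{P}(\mc{V}).\]
The octagon $\mc{W}$ has inradius $\lambda/\sqrt2$ and circumradius $(\sqrt2\lambda)^{1/2}$. The set $\mc{V}$ is cut out by the inequalities $\det(w,p)\leq\lambda$, where $p$ runs through the vertices of $\mc{W}$, so it is a regular octagon of inradius $\lambda(\sqrt2\lambda)^{-1/2}$. A regular octagon of inradius $r$ has area $8r^2\tan(\pi/8)=8r^2/\lambda$, whence
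\begin{equation}
\label{eqn-areas}
\area(\mc{W})=4\lambda,\qquad\area(\mc{V})=4\sqrt2.
\end{equation}
Since $\rho(w)\geq(\lambda/\sqrt2)\norm{w}$, every $w\in\mc{V}$ satisfies $\norm{w}\leq\sqrt2<\lambda/\sqrt2$. Therefore $\mc{V}\subset\mc{W}$ and $\mc{Q}\subset\mc{P}$. By Lemma \ref{lem-visible},
\begin{equation}
\label{eqn-Qhat}
\widehat{\mc{Q}}=\{v\text{ primitive}\mid\sigma(v)\in\Omega\},\qquad\text{where }\Omega:=\{w\mid1<\rho(w)\leq\lambda\}.
\end{equation}
We have $\area(\Omega)=(1-\lambda^{-2})\,\area(\mc{V})=8\sqrt2/\lambda$. For $v\in\widehat{\mc{Q}}$ we put
\[\delta(v):=\rho(\sigma(v))-1\in(0,\sqrt2\,].\]
Every such $v$ has $\norm{v}\geq1$, by Lemma \ref{lem-ring}(a) applied to a non-zero coordinate.

\section{Asymptotics of sums over primitive vectors}
\label{sec-count}

The next proposition is proved by the usual M\"obius inversion; compare \cite{H19}.

\begin{prop}
\label{prop-count}
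Let $f:\R^2\times\R^2\to\R$ have bounded support and be continuous almost everywhere, and suppose that $\norm{x}f(x,w)$ is bounded. Then
\[\lim_{R\to\infty}\frac1{R^2}\sum_{v\ \mathrm{primitive}}f(v/R,\sigma(v))=\frac1{8\zeta_K(2)}\int_{\R^4}f.\]
\end{prop}

\begin{proof}
In this proof the implied constants may depend on $f$. Choose $b>0$ so that $f$ vanishes unless $\norm{x},\norm{w}\leq b$. For a non-zero ideal $(d)$ of $\OK$, with norm $n_d=|d\sigma(d)|$, put
\[S_d(R):=\frac1{R^2}\sum_{v\in d\OK^2\setminus\{0\}}f(v/R,\sigma(v)).\]

Let $u\neq v$ be points of $d\OK^2$ with $\norm{\sigma(u)},\norm{\sigma(v)}\leq b$, and let $\alpha$ be a non-zero coordinate of $u-v$. Then $2b\norm{u-v}\geq|\alpha\sigma(\alpha)|\geq n_d$. So these points are $n_d/(2b)$-separated. As $0$ is among them, the number of them with $0<\norm{v}\leq r$ is $\ll r^2/n_d^2$ for every $r>0$. Now $f(v/R,\sigma(v))\ll R/\norm{v}$. Summing over dyadic annuli, we see that for any $\eta>0$ the terms with $\norm{v}\leq\eta R$ contribute
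\begin{equation}
\label{eqn-small}
\ll\frac1{R^2}\sum_{j\geq0}\frac{(2^{-j}\eta R)^2}{n_d^2}\cdot\frac{2^j}{\eta}\ll\frac{\eta}{n_d^2}
\end{equation}
to $S_d(R)$. The choice $\eta=b$ gives $S_d(R)\ll n_d^{-2}$, uniformly in $R$.

Next fix $d$. The lattice $\{(v/R,\sigma(v))\mid v\in d\OK^2\}$ has covolume $8n_d^2/R^2$. Multiplying a fixed $\Z$-basis of $d\OK^2$ by a unit $\lambda^k\in[\sqrt R,\lambda\sqrt R)$, we obtain a basis of this lattice whose vectors tend to $0$ as $R\to\infty$. Hence the terms of $8n_d^2S_d(R)$ with $\norm{v}>\eta R$ form a Riemann sum, with mesh tending to $0$, for the Riemann integrable function $f(x,w)I(\norm{x}>\eta)$. Letting $R\to\infty$ and then $\eta\to0$, and using \eqref{eqn-small}, we obtain $S_d(R)\to(8n_d^2)^{-1}\int f$.

Finally, let $\mu$ be the M\"obius function on the ideals of $\OK$. The expression whose limit we seek equals $\sum_{(d)}\mu(d)S_d(R)$. Since $\sum_{(d)}\mu(d)n_d^{-2}=1/\zeta_K(2)$, with absolute convergence, the result follows by dominated convergence.
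\end{proof}

By \eqref{eqn-areas}, the set $\mc{W}\setminus\lambda^{-1}\mc{W}$ has area $8$. Lemma \ref{lem-visible} and Proposition \ref{prop-count} thus recover the density found in \cite[Theorem 4.9]{H19}:
\begin{equation}
\label{eqn-density}
\widehat{N}(T)\sim\frac{\pi T^2}{\zeta_K(2)}\qquad\text{as }T\to\infty.
\end{equation}

\section{Asymptotics of the limiting gap distribution}
\label{sec-gaps}

Fix $s\geq5$ and put
\[R:=\frac{\widehat{N}(T)}{2\pi sT}.\]
By \eqref{eqn-density} we have $R\sim T/(2\zeta_K(2)s)$ as $T\to\infty$. We may therefore assume throughout this section that $T$ is so large that
\[T\geq5\qquad\text{and}\qquad R\leq T/s.\]
Call a gap \textit{long} if its length is at least $2\pi s/\widehat{N}(T)=1/(RT)$. Let $M(T)$ be the number of long gaps, so that $F_T(s)=M(T)/\widehat{N}(T)$. Since $\mc{P}$ contains $\pm(1,0)$ and $\pm(0,1)$, no gap is longer than $\pi/2$.

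\subsection{Points of $\mc{P}$ near the line $\R v$}

For $v\in\widehat{\mc{Q}}$, the lines $\det(v,x)=\pm1$ are parallel to $\R v$, at distance $1/\norm{v}$ from it. We show that the two open strips between these three lines contain no point of $\mc{P}$, while the outer lines contain many.

\begin{lem}
\label{lem-lines}
Let $v\in\widehat{\mc{Q}}$.

\emph{(a)} If $x\in\mc{P}$ and $\det(v,x)\neq0$, then $|\det(v,x)|\geq1$.

\emph{(b)} A segment of either line $\det(v,x)=\pm1$ that is disjoint from $\mc{P}$ has length at most $17\norm{v}/\delta(v)$.
\end{lem}

\begin{proof}
Write $w=\sigma(v)$ and $\delta=\delta(v)$.

(a) Let $\alpha=\det(v,x)\in\OK$. Since $\sigma(x)$ lies in the open set $\mc{W}$, we have
\[|\sigma(\alpha)|=|\det(w,\sigma(x))|<\rho(w)\leq\lambda,\]
and Lemma \ref{lem-ring}(a) applies.

(b) As $\mc{P}=-\mc{P}$, it suffices to treat the line $\det(v,x)=1$. Write it as $x_0+\R v$ with $x_0\in\OK^2$. The line $\det(w,z)=1$ is then $\sigma(x_0)+\R w$. Choose $p\in\overline{\mc{W}}$ with $\det(w,p)=\rho(w)=1+\delta$. For $|t|\leq1$ the point
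\[\frac1{1+\delta}\,p+\frac{\delta}{1+\delta}\,tw\]
lies on the line $\det(w,z)=1$. It also lies in $\mc{W}$, because $tw\in\mc{W}$ and $\mc{W}$ is open and convex. So the interval $J_2:=\{t\in\R\mid\sigma(x_0)+tw\in\mc{W}\}$ has length at least $2\delta/(1+\delta)\geq2\delta/\lambda$.

For $\beta\in\OK$, the point $x_0+\beta v$ belongs to $\mc{P}$ precisely when $\sigma(\beta)\in J_2$. If the segment $x_0+J_1v$ is disjoint from $\mc{P}$, Lemma \ref{lem-ring}(b) therefore gives $|J_1|\leq\lambda^4/(2\delta)<17/\delta$.
\end{proof}

\subsection{From short vectors to long gaps}

\begin{lem}
\label{lem-lower}
We have $M(T)\geq2\,\#\{v\in\widehat{\mc{Q}}\mid\norm{v}\leq R\}$.
\end{lem}

\begin{proof}
Let $v\in\widehat{\mc{Q}}$ with $\norm{v}\leq R$. Since $v\in\mc{P}\cap B_T$, its direction is an endpoint of two gaps. If one of them has length $\varphi$ and ends at the direction of $x\in\mc{P}\cap B_T$, then Lemma \ref{lem-lines}(a) gives
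\[1\leq|\det(v,x)|=\norm{v}\norm{x}\sin\varphi\leq RT\varphi.\]
So both gaps are long.

It remains to check that no gap is obtained from two different vectors $u,v$ in this way. If it were, their directions would be its two endpoints, and the direction of $y:=\lambda(u+v)$ would lie inside it. But $\norm{y}\leq2\lambda R<T$, and
\[\sigma(y)=-\frac2\lambda\cdot\frac{\sigma(u)+\sigma(v)}2\in\mc{W}\]
since $2/\lambda<1$. Thus $y\in\mc{P}\cap B_T$, a contradiction.
\end{proof}

\subsection{From long gaps to short vectors}

Put $c:=19\cdot40^2$.

\begin{lem}
\label{lem-upper}
To every long gap one can assign a vector $v\in\widehat{\mc{Q}}$ with the following properties.

\emph{(a)} The gap lies within angle $40/(\norm{v}T)$ of the direction of $v$, and $\norm{v}\leq40R$.

\emph{(b)} If the direction of $v$ is an endpoint of the gap, then $(\norm{v}/R-1)\,\delta(v)\leq c/s$.

\emph{(c)} If it is not, then $\delta(v)\leq c/s$.
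\end{lem}

\begin{proof}
Let the unit vector $e$ be the midpoint of the gap. The rectangle
\[D:=\{x\in\R^2:|x\cdot e|\leq T/2,\ |\det(x,e)|\leq12/T\}\]
has area $24$, and lies in $B_T$ because $T\geq5$. By \eqref{eqn-areas}, the symmetric convex body $D\times\mc{V}$ has volume $96\sqrt2>2^4\cdot8$. By Minkowski's theorem it contains a non-zero point of $\mc{L}$; that is, $D$ contains a non-zero point of $\mc{Q}$. Changing its sign if necessary and passing to the first point of $\mc{Q}$ on its ray, we obtain $v\in\widehat{\mc{Q}}\cap D$ with $v\cdot e\geq0$. This is the vector we assign to the gap.

Write $h=1/\norm{v}\leq1$ and $\delta=\delta(v)$. Choose orthonormal coordinates, of either orientation, in which $v=(\norm{v},0)$ and $e$ has argument $\varphi\in[0,\pi/2]$. Since $v\in D$,
\begin{equation}
\label{eqn-sin}
\sin\varphi\leq12h/T.
\end{equation}
The horizontal line $\ell:=\R\times\{h\}$ is one of the two lines in Lemma \ref{lem-lines}(b).

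(a) As $v\in\mc{P}\cap B_T$, the gap does not contain the direction of $v$. It is therefore an interval of arguments $(\varphi_1,\varphi_2)$ with $\varphi_1\geq0$ and midpoint $\varphi$. Both claims now follow from
\[\frac1{RT}\leq\varphi_2\leq2\varphi\leq\pi\sin\varphi\leq\frac{40}{\norm{v}T}.\]

(b) Suppose that $\varphi_1=0$. A point $(t,h)$ with $hRT<t<T-1$ lies in $B_T$, and its argument is positive and less than $h/t<1/(RT)$. Its direction thus lies in the gap, so it is not a point of $\mc{P}$. By Lemma \ref{lem-lines}(b), $T-1-hRT\leq17\norm{v}/\delta$. Since $\norm{v}\geq1$ and $\delta<2$, this gives
\[T\Bigl(1-\frac R{\norm{v}}\Bigr)\leq\frac{19\norm{v}}{\delta}.\]
Multiplying by $\delta\norm{v}/(RT)$ and using (a), we get
\[\Bigl(\frac{\norm{v}}R-1\Bigr)\delta\leq\frac{19\norm{v}^2}{RT}\leq\frac{cR}T\leq\frac cs.\]

(c) Suppose that $\varphi_1>0$. Some $x\in\mc{P}\cap B_T$ has argument $\varphi_1$, and Lemma \ref{lem-lines}(a) gives $h/\sin\varphi_1\leq\norm{x}<T$. The point of $\ell$ with argument $\psi\in(\varphi_1,\varphi)$ therefore has norm $h/\sin\psi<T$, and so it is not in $\mc{P}$. These points form a segment. By Lemma \ref{lem-lines}(b) and \eqref{eqn-sin}, its length satisfies
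\[\frac{17\norm{v}}\delta\geq h\int_{\varphi_1}^{\varphi}\frac{d\psi}{\sin^2\psi}\geq h\cdot\frac1{2RT}\cdot\Bigl(\frac T{12h}\Bigr)^2=\frac{\norm{v}T}{288R}.\]
Hence $\delta\leq17\cdot288\,R/T\leq c/s$.
\end{proof}

\subsection{Proof of the main result}

\begin{thm}
\label{thm-main}
For all $s\geq5$ we have $0\leq F(s)-C_{\mc{P}}s^{-2}\ll s^{-3}\log s$. In particular, $F(s)=C_{\mc{P}}s^{-2}+O(s^{-17/8})$ as $s\to\infty$.
\end{thm}

\begin{proof}
Let $E$ be the set of those $(x,w)\in\R^2\times\Omega$ with $0<\norm{x}\leq40$ for which
\[\rho(w)-1\leq c/s\qquad\text{or}\qquad0<(\norm{x}-1)(\rho(w)-1)\leq c/s.\]
Define
\[f_M(x,w):=2\,I(\norm{x}\leq1,\ w\in\Omega),\qquad f_E(x,w):=\begin{cases}80/\norm{x}&\text{if }(x,w)\in E,\\0&\text{otherwise.}\end{cases}\]

Let $v\in\widehat{\mc{Q}}$. By Lemma \ref{lem-upper}(a), the long gaps assigned to $v$ have total length at most $80/(\norm{v}T)$, so there are at most $80R/\norm{v}$ of them. If a gap is assigned to $v$ and $(v/R,\sigma(v))\notin E$, then the direction of $v$ is an endpoint of the gap by part (c), and $\norm{v}\leq R$ by part (b). In all cases, then, at most $(f_M+f_E)(v/R,\sigma(v))$ gaps are assigned to $v$. Together with Lemma \ref{lem-lower} and \eqref{eqn-Qhat}, this shows that
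\begin{equation}
\label{eqn-sandwich}
0\leq M(T)-\sum_{v\ \mathrm{primitive}}f_M(v/R,\sigma(v))\leq\sum_{v\ \mathrm{primitive}}f_E(v/R,\sigma(v)).
\end{equation}

Both $f_M$ and $f_E$ are independent of $T$ and satisfy the hypotheses of Proposition \ref{prop-count}. As $T\to\infty$ we have $R\to\infty$ and, by \eqref{eqn-density},
\[\frac{R^2}{\widehat{N}(T)}=\frac{\widehat{N}(T)}{4\pi^2s^2T^2}\longrightarrow\frac1{4\pi\zeta_K(2)s^2}.\]
Dividing \eqref{eqn-sandwich} by $\widehat{N}(T)$ and passing to the limit, we obtain
\[0\leq F(s)-\frac1{32\pi\zeta_K(2)^2s^2}\int_{\R^4}f_M\leq\frac1{32\pi\zeta_K(2)^2s^2}\int_{\R^4}f_E.\]
Here $\int f_M=2\pi\,\area(\Omega)=16\sqrt2\,\pi/\lambda$, so the main term is
\[\frac1{\sqrt2\,\lambda\,\zeta_K(2)^2s^2}=C_{\mc{P}}s^{-2}.\]

To estimate $\int f_E$ we use the variables $r=\norm{x}\in(0,40]$ and $\delta=\rho(w)-1\in(0,\sqrt2\,]$. The measure $dx/\norm{x}$ becomes $2\pi\,dr$. Since $\rho$ is a norm, $dw$ becomes a constant multiple of $(1+\delta)\,d\delta$. For each $\delta>c/s$, the definition of $E$ confines $r$ to an interval of length at most $c/(s\delta)$. Hence
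\[\int_{\R^4}f_E\ll\frac{40c}s+\int_{1/s}^{\sqrt2}\frac{c\,d\delta}{s\delta}\ll\frac{\log s}s,\]
which completes the proof.
\end{proof}

\section*{Index of notation}

\begin{center}
\begin{tabular}{lll}
$\widehat{N}(T)$ & number of visible points of $\mc{P}$ in $B_T$ & Section 1\\
$\mc{L}$ & Minkowski embedding of $\OK^2$ in $\R^4$ & Section 2.1\\
$\lambda$ & the unit $1+\sqrt2$ & Section 2.1\\
$\rho(w)$ & $\max_{z\in\overline{\mc{W}}}|\det(w,z)|$ & Section 2.2\\
$\mc{V}$, $\Omega$ & $\{\rho\leq\lambda\}$ and $\{1<\rho\leq\lambda\}$ & Section 2.2\\
$\mc{Q}$ & cut-and-project set with window $\mc{V}$ & Section 2.2\\
$\delta(v)$ & $\rho(\sigma(v))-1$ & Section 2.2\\
$R$ & $\widehat{N}(T)/(2\pi sT)$ & Section 4\\
$M(T)$ & number of long gaps & Section 4
\end{tabular}
\end{center}

\end{document}
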